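\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chib}{\overline{\chi}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Psl}{P_{\mathrm{sl}}}
\newcommand{\Posp}{P_{\mathrm{osp}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\bf\large
ON VASSILIEV INVARIANTS NOT COMING FROM ANY LIE SUPERALGEBRA
\end{center}
\begin{center}
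Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every even $k\geq 2$ and every $d\geq 22$ we construct a non-zero linear
combination of connected Jacobi diagrams with $k$ legs and of degree $k+d$ that
is annihilated by all finite-dimensional Lie superalgebras with Casimir,
semisimple or not. Up to six values of $d$, this answers a question of Lieberum,
who treated semisimple Lie algebras for $d=15$ and $d\geq 17$. For Lie algebras
and $k\geq 4$ we lower his bound to $d\geq 12$, with one exceptional pair
$(k,d)$. The main tool is a first-order deformation of the weight system of
${\rm sl}_3$, obtained from the Lie superalgebra $F(4)$.
\end{abstract}

\section*{Introduction}

By a theorem of Vogel (\cite{Vog}), some non-zero combination of connected
Jacobi diagrams with two legs is annihilated by all semisimple Lie
superalgebras with Casimir. Lieberum (\cite{Lie}) obtained elements with any
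even number of legs that are annihilated by all semisimple Lie algebras, and
asked for the same result for superalgebras. His own elements with four or more
legs do not qualify: they are shown to be non-zero by evaluating them in the
Lie superalgebra $D(2,1,\alpha)$. The characters behind these constructions were
studied further in \cite{Pat}, and the kernel of the ${\rm sl}_n$ weight systems
in \cite{KLS}. As far as we know, the question has stayed open for four or more
legs.

To answer it one needs weight systems that come from no Lie superalgebra. We
obtain them from a subalgebra ${\rm gl}(1|1)$ of $F(4)$ or of $D(2,1,\alpha)$.
Most terms in the value of a diagram cancel by supersymmetry, and we renormalize
their sum. This is an instance of the modified traces of Geer, Kujawa and
Patureau-Mirand (\cite{GP}, \cite{GKP}). For $F(4)$ the terms that do not cancel
give the weight system of ${\rm sl}_3$; this link between the two algebras is
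known from \cite{Pat} and \cite{DS}. What we add is that the renormalized terms
deform ${\rm sl}_3$ to first order along Deligne's exceptional series
(\cite{Del}), and so away from the series ${\rm sl}_n$. The diagrams themselves
are built from Vogel's algebra $\Lambda$, following \cite{Vog} and \cite{Lie}.

\section{The Main Result}

We work over $\C$, and all Lie superalgebras are finite-dimensional. As in
\cite{BN1}, let $\B$ be the space of Jacobi diagrams (Chinese characters) modulo
the (AS)- and (IHX)-relations, $\A$ the space of diagrams on an oriented circle,
and $\chib:\B\longrightarrow\A$ the symmetrization isomorphism. Univalent
vertices are called legs. Let $\B_{n,k}\subset\B$ be spanned by the connected
diagrams of degree $n$ with $k$ legs. A diagram in $\B_{k+d,k}$ has $d+1$ loops.

A Casimir of a Lie superalgebra $L$ is an even, supersymmetric, invariant
element $\omega\in L\otimes L$, possibly degenerate. It defines the universal
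weight system $W_{L,\omega}:\A\longrightarrow U(L)$. We call $D\in\B$
{\em invisible} if $W_{L,\omega}(\chib(D))=0$ for all pairs $(L,\omega)$, and we
write $\I_{n,k}$ for the space of invisible elements of $\B_{n,k}$.

\begin{theorem}\label{main}
Let $k\geq 2$ be even.

(a) We have $\I_{k+d,k}\neq 0$ for all $d\geq 22$, and
$\dim \I_{k+d,k}\geq\lfloor k/6\rfloor+1$ for all $d\geq 23$.

(b) If $k\geq 4$, then $\I_{k+d,k}\neq 0$ also for $d=k+10$ and for
$d\geq k+12$. If $k=2$, the same holds for $d=15$ and for $d\geq 17$.
\end{theorem}

For $k=2$ the elements are those of Vogel, and we include this case only for
completeness. The examples of \cite{Vog} and \cite{Lie} have at least $16$
loops, whereas the case $(k,d)=(4,14)$ has $15$. If only Lie algebras have to
annihilate the element, as in \cite{Lie}, then $13$ loops are enough.

\begin{theorem}\label{liealg}
Let $k\geq 4$ be even and $d\geq 12$, with $(k,d)\neq(4,13)$. Then some non-zero
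$D\in\B_{k+d,k}$ satisfies $W_{L,\omega}(\chib(D))=0$ for all Lie algebras $L$
with Casimir $\omega$.
\end{theorem}

We do not claim that the bounds on $d$ are optimal. In the range of \cite{Lie},
the question for superalgebras remains open for the pairs with
$d\in\{15,17,18,19,20,21\}$ that Theorem~\ref{main}(b) does not cover. We prove
nothing for odd $k$, where $\B_{n,k}$ is conjectured to vanish (see \cite{Kup}).

To pass to knots, let $Z$ be the framed Kontsevich integral. The invariants
coming from $(L,\omega)$ are the maps $w\circ Z$, where $w$ is a homogeneous
component of $W_{L,\omega}$ followed by a linear form on $U(L)$. Let $\V^{\rm Lie}$
be the algebra generated by these invariants for all $(L,\omega)$. Let $\V_{n,k}$
consist of the canonical invariants of degree $n$ that the $m$-th cabling
multiplies by $m^k$, for all $m$, modulo invariants of lower degree.

\begin{coro}
For $k$ and $d$ as in Theorem~\ref{main}, the space $\V_{k+d,k}$ is not contained
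in $\V^{\rm Lie}$. Among the canonical invariants of degree $n\geq 24$, those in
$\V^{\rm Lie}$ have codimension at least $(n-24)^2/24$.
\end{coro}
{\bf Proof:}
The map $w\mapsto w\circ Z$ is an injective morphism of algebras. Let
$D\in\I_{n,k}$. Since $\chib(D)$ is primitive, products of weight systems of
positive degree vanish on it. So $w\circ Z\in\V^{\rm Lie}$ implies
$w(\chib(D))=0$. If $D\neq 0$, choose $w$ with $w(\chib(D))=1$ such that
$w\circ\chib$ is supported on diagrams of degree $n$ with $k$ legs. As in
\cite{Lie}, Theorem~3 of \cite{KSA} and Exercise~3.14 of \cite{BN1} give
$w\circ Z\in\V_{n,k}$. The codimension is at least
$\sum_k\dim\I_{n,k}\geq\sum_{j=1}^{J}(\lfloor j/3\rfloor+1)\geq J^2/6$, where
$J=\lfloor(n-23)/2\rfloor$.
$\Box$

The next three sections prepare the proofs of the two theorems, which are given
in Section~\ref{elements}.

\section{Evaluations and Their Parameters}

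The formulas of this section go back to \cite{Vog}. We derive them in a form
that also applies to weight systems without an underlying Lie superalgebra.

Diagrams may now have numbered legs, and their components may be struts or
circles. We call $L$ {\em metric} if it carries an even, supersymmetric,
invariant, nondegenerate form $\la\,,\ra$, and then $\omega$ is the dual
Casimir. Placing $\la[u,v],w\ra$ at the trivalent vertices of $D$ and $\omega$ on
its inner edges gives a multilinear form $W_L(D)$ on $L$. For $D\in\B$ we put on
all legs the same even element $x$ of $L$, with coefficients in a Grassmann
algebra. By the Poincar\'e-Birkhoff-Witt theorem, the resulting polynomial in $x$
is zero if and only if $W_{L,\omega}(\chib(D))=0$. We often describe a diagram by
its value in a Lie algebra.

Vogel's algebra $\Lambda$ consists of the totally antisymmetric combinations of
connected diagrams with three legs. It is commutative, it is graded by the number
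of loops, and its unit is the single vertex. It acts on connected diagrams by
insertion at a trivalent vertex, and the result does not depend on the vertex
(\cite{Vog}). The triangle $t\in\Lambda$ is normalized so that a bubble on an
edge, that is, the action of $\omega$ on $L$, multiplies a diagram by $2t$.

Let $K$ be $\C$ or $\C[\eps]/(\eps^2)$. Suppose that $W$ assigns to diagrams
$K$-valued multilinear forms on a fixed superspace, compatibly with (AS), (IHX)
and renumbering of legs. A $K$-linear relation between diagrams {\em holds} for
$W$ if $W$ annihilates it, also after it is glued into a hole of any other
diagram. We call $W$ an {\em evaluation} if the values of the strut and of the
vertex have zero annihilator in $K$, and if the relations
\begin{equation}\label{eval}
\lambda=\chi(\lambda)\cdot\mbox{vertex}\quad(\lambda\in\Lambda),\qquad
\mbox{bubble}=2\chi(t)\cdot\mbox{strut},\qquad \mbox{circle}=\delta
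\end{equation}
hold for some algebra morphism $\chi:\Lambda\longrightarrow K$ and some
$\delta\in K$. We write $t$ also for $\chi(t)$. If $L$ is simple and metric,
then $W_L$ is an evaluation (\cite{Vog}).

We need three diagrams with two inputs and two outputs: the symmetrizer $\sigma$,
the diagram $E:u\otimes v\mapsto\la u,v\ra\,\omega$, and
$\Psi=-(\ad\otimes\ad)(\omega)$. For such a diagram $T$, let $\tr_2T$ be obtained
by closing the second strand, and let $\kappa(T)$ be the diagram
$u\mapsto\tr_2(T\circ(1\otimes\ad u))$ with three legs. The elements
$y_n=2\kappa(\Psi^n\sigma)$ lie in $\Lambda$: for $n\geq 1$ we have
$y_n=t^n-2x_n$, with the elements $x_n$ of \cite{Vog}. The relations (AS) and
(IHX) give
\begin{equation}\label{small}
\kappa(E)=-1,\qquad y_0=1,\qquad y_1=-3t,\qquad y_2=-t^2 .
\end{equation}
Let $\Lambda_+$ be the part of positive degree of the subalgebra generated by
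$t$ and the $y_n$. Let $R=\C[t,s,p]$, with $t,s,p$ of degrees $1,2,3$, and put
$$
C(z)=z^3-tz^2+sz-p,\qquad \pi=-C(-t)=2t^3+ts+p,\qquad R_0=\C[t]+\pi R .
$$
An evaluation has {\em parameters} $t,s,p\in K$ if $t=\chi(t)$, if $\delta+2$ is
invertible, and if $C(\Psi)\sigma=cE$ holds for some $c\in K$.

\begin{lemma}\label{param}
For an evaluation with parameters we have $c=-p$ and $p\delta+C(2t)=0$. For each
homogeneous $r\in R_0$ there is an element $[r]\in\Lambda$ of the same degree
such that $\chi([r])=r(t,s,p)$ for all evaluations with parameters. It lies in
$\Lambda_+$ if $\deg r>0$.
\end{lemma}
{\bf Proof:}
By (\ref{eval}), $\tr_2\sigma=(\delta+1)/2$ and
$\tr_2(\Psi^{n+1}\sigma)=-t\chi(y_n)$. Closing one strand of $C(\Psi)\sigma=cE$
therefore gives $c=-2t^3-ts-p(\delta+1)/2$. Applying the relation to $\omega$
gives $c\delta=C(2t)=4t^3+2ts-p$. Hence $(\delta+2)(c+p)=0$, and the first
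statement follows.

Now compose the relation with $\Psi^n$ and apply $2\kappa$. This gives
$$
\chi(y_{n+3})-t\chi(y_{n+2})+s\chi(y_{n+1})-p\chi(y_n)=2p(2t)^n .
$$
With (\ref{small}) we get $\chi(y_n)=V_n+(5(-t)^n-2(2t)^n)/3$, where the
polynomials $V_n\in R$ are defined by $V_0=V_1=V_2=0$ and
$$
V_{n+3}-tV_{n+2}+sV_{n+1}-pV_n=\pi\,\bigl(5(-t)^n+4(2t)^n\bigr)/3 .
$$
So $V_n\in\pi R$, and $V_{2j+3}\equiv 3\pi(-s)^j$ modulo $t\pi R+\pi^2R$. Since
$R=\C[t,s,\pi]$, induction on the degree shows that $t$ and the $V_n$ generate
$R_0$.
$\Box$

Let $\LL$ be the list of the simple algebras among
$$
{\rm sl}(m|n)\ (m\neq n),\ {\rm osp}(m|2n),\ D(2,1,\alpha),\
G(3),\ F(4),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8 .
$$
We say that $G(3),F(4),{\rm sl}_3,G_2,F_4,E_6,E_7,E_8$ are of {\em type}
$\nu=2,3,3,4,9,12,18,30$ respectively, and we put
$$
Q_\nu(z)=z^2-\frac t3\,z+\gamma_\nu t^2,\qquad
\gamma_\nu=-\frac 4{\nu^2}-\frac 2{3\nu}.
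$$
Different types have different $\gamma_\nu$, and $Q_2(z)=(z+t)(z-4t/3)$.

\begin{lemma}\label{table}
For $L\in\LL$ the evaluation $W_L$ has parameters. Up to a common factor, which
depends on the scaling of the form, the roots $(a_1,a_2,a_3)$ of $C$ are
$$
\begin{array}{llll}
(-2,\,2,\,m-n) & \mbox{for } {\rm sl}(m|n), &
(-2,\,4,\,m-2n-4) & \mbox{for } {\rm osp}(m|2n),\\
(-1-\alpha,\,1,\,\alpha) & \mbox{for } D(2,1,\alpha), &
(-2,\,2+\nu/3,\,2\nu/3) & \mbox{for type } \nu .
\end{array}
$$
For type $\nu$, already $Q_\nu(\Psi)\sigma$ is a multiple of $E$.
\end{lemma}
{\bf Proof:}
No algebra in $\LL$ has superdimension $-2$, and the even invariant forms on $L$
are proportional. So we must show that $C(\Psi)$, respectively $Q_\nu(\Psi)$,
maps $S^2L$ into $\C\omega$. For sl, osp and the exceptional Lie algebras this is
the computation of the eigenvalues of $\Psi$ in \cite{Vog}. We give the argument
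for the three remaining cases.

Write the even part of $L$ as a sum of simple ideals $L_i$, with $L_1={\rm sl}_2$.
The coroot of $L_1$ defines a grading $L=L^{-2}\oplus\dots\oplus L^2$ with
$L^{\pm2}=\C u_\pm$. We have $L=U(L^{<0})u_+$, and $L^{<0}$ annihilates $u_-$. So
the submodule generated by $u_+\otimes u_-$ contains $L\otimes u_-$ and equals
$L\otimes L$. Thus $S^2L$ is generated by $u_+u_-\in S^2L_1$, and hence by
$u_+^2$ and $\omega_1$, where $\omega_i$ is the component of $\omega$ in $S^2L_i$.

Let $\omega_i$ act by $b_i$ on $L_i$ and by $b_i'$ on the odd part of $L$. Then
$t=\sum b_i'$, $\Psi u_+^2=-(b_1/2)u_+^2$, and
$\Psi\omega_i=b_i\omega_i+b_i'(\omega-\sum_j\omega_j)$. Modulo $\omega$, the map
$\Psi$ acts on the $\omega_i$ by the matrix $(b_i\delta_{ij}-b_i')$. The values
are as follows.
$$
\begin{array}{l|l|l|l}
L & (b_i) & (b_i') & \mbox{characteristic polynomial}\\ \hline
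F(4) & (-6,\,10) & (-9/4,\,21/4) & (z+2)(z-3)\\
G(3) & (-16/3,\,8) & (-2,\,4) & (z+2)(z-8/3)\\
D(2,1,\alpha) & (-2a_i) & (-3a_i/4) & (z-a_1)(z-a_2)(z-a_3)
\end{array}
$$
In each case $-b_1/2$ is a root of this polynomial, which therefore annihilates
both generators of $S^2L/\C\omega$.
$\Box$

We will use Vogel's polynomials
$$
\Psl=\prod_{i<j}(a_i+a_j)=ts-p,\qquad \Posp=\prod_{i\neq j}(a_i+2a_j).
$$
They are elements of $R$ of degrees $3$ and $6$. The first vanishes for
${\rm sl}(m|n)$ and for $F(4)$. The second vanishes for ${\rm osp}(m|2n)$, but not
for ${\rm sl}_3$.

\section{Reduction to Simple Lie Superalgebras}

Here we remove the hypothesis of semisimplicity. The passage from $L$ to
$I^\perp/I$ is familiar from the theory of double extensions (\cite{MR}).

\begin{prop}\label{reduce}
Let $D\in\B_{k+d,k}$ with $k\geq 2$ and $d\geq 1$.

(a) If $W_L(D)=0$ for all simple Lie algebras $L$, then all Lie algebras with
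Casimir annihilate $D$.

(b) Suppose that $D=\sum\lambda_iD_i$, where $\lambda_i\in\Lambda_+$ and the $D_i$
are connected diagrams with at least one loop. If $W_L(D)=0$ for all $L\in\LL$,
then $D$ is invisible.
\end{prop}
{\bf Proof:}
The smallest subspace $L'$ with $\omega\in L'\otimes L'$ is an ideal on which
$\omega$ is nondegenerate. So it is enough to consider metric $L$.

Fix an expression of $D$ by diagrams in which no two legs meet at a vertex. In
case (b), do this with each $\lambda_i$ inserted at a vertex that carries a leg.
Every diagram is then a connected trivalent graph, with at least two vertices,
to whose edges legs are attached. Its value at $x$ is the contraction of this
graph with powers of $X=\ad x$ on the edges. This makes sense more generally. Let
$\dd$ be a Lie superalgebra of skew derivations of $L$ that contains $\ad L$, and
let $X$ be an even element of $\dd$ with Grassmann coefficients. We show by
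induction on $\dim L$ that the value of $D$ is zero for all $(L,\dd,X)$.

{\em Step 1.} Let $I$ be an isotropic ideal. Invariance of the form gives
$[I,I^\perp]=0$. Write $L=I\oplus M\oplus I'$, with $I'$ isotropic and
$M=(I\oplus I')^\perp$, and give these summands the degrees $1,0,-1$. Then $\omega$
has degree $0$. The form $\la[u,v],w\ra$ vanishes if the degrees of $u,v,w$ have
a positive sum, and if the sum is $0$ it vanishes unless $u,v,w\in M$.

Suppose that $I\neq 0$ is $\dd$-stable. Then the forms $\la X^ju,v\ra$ also
vanish in positive degree. In a closed contraction the degrees add up to $0$, so
only the terms with all arguments in $M$ survive. The value is therefore that for
$I^\perp/I$, and the induction hypothesis applies.

If there is no such $I$, then every minimal $\dd$-stable subspace is a
nondegenerate ideal and splits off. Values of connected graphs are additive for
orthogonal sums, and they vanish for abelian algebras. So we may assume that $L$
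is non-abelian and irreducible under $\dd$. Then $L$ is perfect and has trivial
center. In case (a) the radical is $\dd$-stable, so $L$ is semisimple and
$\dd=\ad L$. Hence $L$ is simple, and (a) is proved.

{\em Step 2.} An element $\lambda\in\Lambda$ defines a $\dd$-equivariant map
$b:L\otimes L\longrightarrow L$. Moving $\lambda$ between two adjacent vertices
gives $[b(u,v),w]=b([u,v],w)$. As the center is trivial, $b$ factors through the
bracket. By Schur's lemma, $b(u,v)=\chi(\lambda)[u,v]$ for a scalar
$\chi(\lambda)$. The relations (AS) and (IHX) stay valid when one leg carries a
skew derivation. So the operator $\lambda(X)$ obtained by putting $X$ on one leg
of $\lambda$ satisfies $[\lambda(X)u,v]=b(Xu,v)$, whence
$\lambda(X)=\chi(\lambda)X$. Thus the value of $D$ is zero whenever
$\chi(\Lambda_+)=0$.

{\em Step 3.} Suppose that $L$ is not simple, and let $I$ be a minimal ideal. If
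$I$ were nondegenerate, it would be a direct summand, hence perfect, hence
$\dd$-stable. So $I$ is isotropic, and we may use the degrees of Step 1. Since $I$
is not central, there are $u\in I$ and $v,w\in I'$ with $\la[u,v],w\ra\neq 0$.
Evaluate a connected diagram on $u,v,w$. In a non-zero term one vertex has degree
$-1$ and all other vertices have their arguments in $M$. All three legs must end
at the first vertex, so there is no other. Hence $\chi(\Lambda_+)=0$.

{\em Step 4.} By Kac's classification, a simple metric Lie superalgebra belongs
to $\LL$, or is ${\rm psl}(n|n)$ with $n\geq 2$, or is the Hamiltonian algebra
$H(2n)$ with $n\geq 3$ (\cite{Kac}; see also \cite{Vog}, \cite{BKLS}). The
derivations of the algebras in $\LL$ are inner (\cite{Kac}), so for them the value
is zero by hypothesis.

The form of $H(2n)$ is homogeneous of non-zero degree for the standard grading.
Automorphisms can therefore rescale it arbitrarily, which forces
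$\chi(\Lambda_+)=0$.

Finally, by the surface formula of \cite{BN1}, the value of $\lambda\in\Lambda_+$
on supertraceless elements of ${\rm gl}(m|n)$ is the value of the vertex times a
polynomial in $m-n$. For $m\neq n$ this factor is $\chi(\lambda)$ for
${\rm sl}(m|n)$. For $m=n$ it is $\chi(\lambda)$ for ${\rm psl}(n|n)$, by the
count of degrees in Step 1 with $I$ the center. By Lemma~\ref{table} and the proof
of Lemma~\ref{param}, the polynomial is the value of an element of $tR+\pi R$ at
the roots $(-2,2,m-n)$. For $m=n$ we get $t=\pi=0$, so again $\chi(\Lambda_+)=0$.
$\Box$

\section{Weight Systems Coming from a Subalgebra ${\rm gl}(1|1)$}

In this section $L$ is $F(4)$ or $D(2,1,\alpha)$. We write the roots in an
orthogonal basis $(\eta_i)$ and fix an isotropic odd root $\beta$ and a set
$\Gamma$ of even roots.

\begin{itemize}
\item For $F(4)$ let $(\eta_i,\eta_i)=1$ for $i\leq 3$ and $(\eta_4,\eta_4)=-3$.
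The even roots are $\pm\eta_i$ ($i\leq 4$) and $\pm\eta_i\pm\eta_j$ ($i<j\leq 3$).
The odd roots are $(\pm\eta_1\pm\eta_2\pm\eta_3\pm\eta_4)/2$. Put
$\beta=(\eta_1+\eta_2+\eta_3+\eta_4)/2$, and let $\Gamma$ consist of the
$\eta_i$ ($i\leq 4$) and the $\eta_i+\eta_j$ ($i<j\leq 3$). Let $\g$ be the
subalgebra ${\rm sl}_3$ with roots $\eta_i-\eta_j$.

\item For $D(2,1,\alpha)$ let $(\eta_i,\eta_i)=-a_i/4$. The even roots are
$\pm2\eta_i$ and the odd roots are $\pm\eta_1\pm\eta_2\pm\eta_3$. Put
$\beta=\eta_1+\eta_2+\eta_3$ and $\Gamma=\{2\eta_1,2\eta_2,2\eta_3\}$. Let
$\g=\C x_0$, where $x_0$ is a non-isotropic element of the Cartan subalgebra with
$\beta(x_0)=0$.
\end{itemize}

Choose root vectors $e,f$ for $\beta,-\beta$ such that $h=[e,f]$ satisfies
$\mu(h)=(\mu,\beta)$ for all $\mu$. Choose an isotropic element $N$ of the Cartan
subalgebra, orthogonal to $\g$, with $\beta(N)=1$. Then $N,h,e,f$ span a
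subalgebra $\kk\cong{\rm gl}(1|1)$ that commutes with $\g$. The lists of roots
show that
$$
L=\g\oplus\pp,\qquad \pp=\g^\perp=\kk\oplus\pp',
$$
where $\pp'$ is the sum of the root spaces for $\pm\mu$ and $\pm(\mu-\beta)$,
$\mu\in\Gamma$, and that $\ad h$ is invertible on $\pp'$. Accordingly
$\omega=\omega_\g+\omega_\pp$. Define an even endomorphism $A$ of $\pp$ by
$$
A=(\ad N)(\ad h)^{-1}\ \mbox{ on }\pp',\qquad
Ah=N,\quad AN=Ae=Af=0 .
$$
It is self-adjoint and commutes with $\g$, $N$ and $h$. Moreover
$[\ad e,[\ad f,A]]$ is the identity of $\pp$. On $\pp'$ this follows from
$[e,[f,N]]=h$. On $\kk$ it follows because $[\ad f,A]$ maps $h,e,N,f$ to
$f,-N,0,0$. So the supersymmetric tensor $\theta\in\pp\otimes\pp$ that
corresponds to $A$ is $\g$-invariant and satisfies
\begin{equation}\label{theta}
ef\theta=-fe\theta=\omega_\pp .
\end{equation}
Let $x$ lie in the Cartan subalgebra of $\g$ and let $j\geq 0$ be even. The even
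root $\mu\in\Gamma$ and the odd root $\mu-\beta$ agree on $x$ and on $h$, and they
differ by $1$ on $N$. As $\kk$ contributes nothing, we get
\begin{equation}\label{str}
\str_\pp\bigl(A(\ad x)^j\bigr)=2\sum_{\mu\in\Gamma}\frac{\mu(x)^j}{(\mu,\beta)} .
\end{equation}

Consider a graph $G$ whose inner vertices carry even invariant multilinear forms
on $L$ and whose legs carry elements of $\g$. Diagrams are examples, if we place
bivalent vertices with the form $\la\,,\ra$ on struts and circles. Colour each
inner edge by $\g$ or $\pp$, using $\pp$ at least once. Contract with $\omega_\g$
on the $\g$-edges, with $\theta$ on one $\pp$-edge, and with $\omega_\pp$ on the
other $\pp$-edges. Let $W'(G)$ be the sum of these numbers over all colourings.
If $G$ has a hole, we write $G[T]$ for the result of filling it with a diagram or
a multilinear form $T$.

\begin{lemma}\label{leibniz}
The number $W'(G)$ does not depend on the edges chosen to carry $\theta$. On
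arguments in $\g$ we have $W_L=W_\g$, and for every diagram $T$ we have
\begin{equation}\label{rule}
W'(G[T])=W'\bigl(G[W_L(T)]\bigr)+W_\g\bigl(G[W'(T)]\bigr).
\end{equation}
The map $W'$ respects (AS) and (IHX).
\end{lemma}
{\bf Proof:}
Fix a colouring and two $\pp$-edges. The rest of the graph defines an even
$\kk$-invariant linear form $\xi$ on $(\pp\otimes\pp)\otimes(\pp\otimes\pp)$. By
invariance and (\ref{theta}),
$$
\xi(\omega_\pp\otimes\theta)=\xi(ef\theta\otimes\theta)=\xi(f\theta\otimes e\theta)
=-\xi(\theta\otimes fe\theta)=\xi(\theta\otimes\omega_\pp).
$$
This proves the first statement. Since $\g\perp\pp$, subdividing an edge by a
bivalent vertex does not change $W'$. Every $\kk$-invariant form vanishes on
$\omega_\pp=ef\theta$, so colourings with a $\pp$-edge contribute nothing to $W_L$.
Hence $W_L=W_\g$ on $\g$.

To prove (\ref{rule}), first take the colourings with a $\pp$-edge that is not
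an inner edge of $T$, and put $\theta$ on such an edge. The sum over the colours
inside $T$ then produces $W_L(T)$, and we get the first term. The other colourings
give the second term. For an (AS)- or (IHX)-relation $T$ we have $W_L(T)=0$, and
$W'(T)=0$ because $[\g,\g]\subset\g$. So (\ref{rule}) implies the last statement.
$\Box$

In particular, for each $x\in\g$ the map $D\mapsto W'(D)(x,\dots,x)$ is a linear
form on $\B$. From now on $S_k\in\B_{k,k}$ denotes the wheel $\str(\ad x)^k$.

\begin{prop}\label{d21}
Let $L=D(2,1,\alpha)$. Then $W'(S_2)(x_0)=4\la x_0,x_0\ra\neq 0$. If $W_L(T)=0$
and the diagram $G$ has a trivalent vertex outside its hole, then $W'(G[T])=0$.
\end{prop}
{\bf Proof:}
By (\ref{str}),
$W'(S_2)(x_0)=4\sum_i\eta_i(x_0)^2/(\eta_i,\eta_i)=4\la x_0,x_0\ra$. Since $\g$ is
abelian, the vertex outside the hole makes the second term of (\ref{rule})
vanish.
$\Box$

\begin{prop}\label{f4}
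Let $L=F(4)$. Then $W_\eps=W_\g+\eps W'$ is an evaluation over
$\C[\eps]/(\eps^2)$, with parameters
$$
t=3+3\eps,\qquad s=-4+2\eps,\qquad p=-12-16\eps .
$$
In particular $\Psl(t,s,p)=10\eps$.
\end{prop}
{\bf Proof:}
By Lemma~\ref{leibniz}, a relation $T=T_0+\eps T_1$ holds for $W_\eps$ as soon as
\begin{equation}\label{crit}
W_L(T_0)=0\qquad\mbox{and}\qquad W_\eps(T)=0 .
\end{equation}
The values of $W'$ are $\g$-invariant. The invariant bilinear forms and the
invariant alternating trilinear forms on ${\rm sl}_3$ are unique up to a scalar.
So (\ref{crit}) provides relations of the form (\ref{eval}), and $W_\eps$ is an
evaluation.

For $\mu=\eta_i$ ($i\leq 3$), $\eta_i+\eta_j$ and $\eta_4$, the number
$(\mu,\beta)$ is $1/2$, $1$ and $-3/2$. On the Cartan subalgebra of $\g$ we have
$\eta_1+\eta_2+\eta_3=\eta_4=0$. So (\ref{str}) gives the value
$2(6+3-2/3)=50/3$ for the circle and $2(2+1)\la x,x\ra$ for the bubble. Therefore
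$$
\delta=8+\frac{50}{3}\,\eps,\qquad t=3+3\eps .
$$

By Lemmas~\ref{param} and~\ref{table}, $W_L$ annihilates the constant term of
$T=(\Psi^3-t\Psi^2-4\Psi+12)\sigma-12E$. So $W_\eps(T)$ is $\eps$ times an
endomorphism of the $\g$-module $S^2\g$. This module has three simple summands, of
dimensions $27,8,1$, on which $\Psi$ acts by $-2,3,6$. Its endomorphisms are thus
spanned by $\Psi\sigma$, $\sigma$ and $E$. After changing the coefficients of these
three diagrams in $T$ by multiples of $\eps$, condition (\ref{crit}) is satisfied.
Hence $W_\eps$ has parameters $t$, $s=-4+s'\eps$ and $p=-12+p'\eps$.

Let $v\in\g$ be a root vector with root $\mu$. The weights of $\g$ in $\pp$ are
shorter than $\mu$, so the weight space of $2\mu$ in $L\otimes L$ is spanned by
$v\otimes v$. If we feed $v\otimes v$ into the ladder $\Psi^n$, then all edges on
its two sides must have the colour $\g$, and hence so must its rungs. The value
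under $W_\eps$ is therefore $(-2)^n\,v\otimes v$, with no term in $\eps$. Since
$\la v,v\ra=0$, we obtain $C(-2)=0$.

The coefficients of $\eps$ in $C(-2)=0$ and in $p\delta+C(2t)=0$
(Lemma~\ref{param}) give
$$
2s'+p'=-12,\qquad 6s'+7p'=-100 .
$$
So $s'=2$, $p'=-16$ and $ts-p=10\eps$.
$\Box$

The roots of $C$ for $W_\eps$ are $(-2,\,3+\eps,\,2+2\eps)$. These are the roots
of type $\nu$ in Lemma~\ref{table} with $\nu=3+3\eps$. In this sense $W_\eps$ is a
tangent vector to the exceptional series at ${\rm sl}_3$.

\section{The Elements $D_{k+d,k}$}\label{elements}

An edge with one leg attached is the operator $X=\ad x$. We will replace two
adjacent legs by the operators
$$
Y_n:\ u\longmapsto -2\,\bigl(\la x,\cdot\,\ra\otimes 1\bigr)\,\Psi^n\sigma(x\otimes u).
$$
Let $J$ be the operator $u\mapsto\la x,u\ra x$. Using $E$ instead of
$\Psi^n\sigma$ gives $-2J$. By (AS) and (IHX) we have the identities of diagrams
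\begin{equation}\label{ops}
Y_0=-\la x,x\ra-J,\qquad Y_1=X^2,\qquad Y_nX=XY_n,\qquad JX=XJ=0 .
\end{equation}

Let $D$ be a connected diagram with at least one loop and with a distinguished
segment $X^{2m+1}$. Define $D(z_1^{n_1}\cdots z_m^{n_m})$ by replacing this
segment with $Y_{n_1+1}\cdots Y_{n_m+1}X$. The result is connected, has as many
legs as $D$, and has $n_1+\dots+n_m$ more loops. For a homogeneous polynomial
$r=\sum r_nz^n\in R_0[z_1,\dots,z_m]$, where $\deg z_i=1$, put
$D(r)=\sum[r_n]\,D(z^n)$. If $m=1$ we write $z$ for $z_1$.

For an evaluation $W$ with parameters, let $W^D$ be the $K$-linear map on
$K[z_1,\dots,z_m]$ that sends $z^n$ to $W(D(z^n))$. We apply it to elements of
$R[z_1,\dots,z_m]$ by substituting the parameters. Then $W^D(1)=W(D)$, and
$W(D(r))=W^D(r)$ by Lemma~\ref{param}.

\begin{lemma}\label{insert}
(a) The map $W^D$ vanishes on the multiples of each $C(z_i)$. If $L$ is of type
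$\nu$, then $W_L^D$ vanishes on the multiples of each $Q_\nu(z_i)$.

(b) Every homogeneous $r\in(z+t)R[z]$ is congruent modulo $C(z)$ to a homogeneous
$\tilde r\in R_0[z]$.
\end{lemma}
{\bf Proof:}
(a) The diagram $C(\Psi)\Psi^{n+1}\sigma$ may be replaced by a multiple of $E$.
This puts $J$ on the segment, and the result is zero by (\ref{ops}). The same
argument applies to $Q_\nu$.

(b) We have $C(z)=(z+t)(z^2-2tz+2t^2+s)-\pi$, so
$$
(z+t)s^j\equiv\pi s^{j-1}-(z^2-2tz+2t^2)(z+t)s^{j-1} .
$$
Induction on $j$ settles the case $r=(z+t)s^j$. This is enough, because the powers
of $s$ span $R[z]$ over $R_0[z]$.
$\Box$

\medskip

{\bf Proof of Theorem~\ref{main}(a):}
The case $k=2$ is contained in part (b), so let $k\geq 4$. Let $D$ be a diagram as
above with $k$ legs and $m=1$. For $j\geq 0$ put
$$
r=t^j\,\Psl\,\Posp\prod_{\nu\in\{2,4,9,12,18,30\}}Q_\nu(z).
$$
This polynomial has degree $21+j$, and its factor $Q_2$ is divisible by $z+t$. So
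we can define $\widehat D=t\cdot D(\tilde r)$. This element has $22+j$ more loops
than $D$, and $W(\widehat D)=W^D(tr)$ for every evaluation with parameters.

We have $W_L(\widehat D)=0$ for all $L\in\LL$. Indeed, the factor $t$ takes care
of $D(2,1,\alpha)$, the factor $\Psl$ of ${\rm sl}(m|n)$ and $F(4)$, the factor
$\Posp$ of ${\rm osp}(m|2n)$, and the factors $Q_\nu$ of the six other algebras.
By Proposition~\ref{reduce}(b), $\widehat D$ is invisible.

Now evaluate with $W_\eps$. By Proposition~\ref{f4} the factor $\Psl$ equals
$10\eps$, so the other factors may be computed in ${\rm sl}_3$. There $t=3$, and
$Q_\nu\equiv 9(\gamma_\nu-\gamma_3)$ modulo $Q_3$. Lemma~\ref{insert}(a) gives
\begin{equation}\label{value}
W'(\widehat D)=c_j\,W_{{\rm sl}_3}(D),\qquad
c_j=10\cdot 3^{j+1}\,\Posp({\rm sl}_3)\prod_{\nu\neq 3}9(\gamma_\nu-\gamma_3)\neq 0 .
\end{equation}
On the Cartan subalgebra, $W_{{\rm sl}_3}(S_k)$ is the sum of the $k$-th powers of
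the roots, which is not zero for even $k$. So with $j=d-22$ the element
$D_{k+d,k}=\widehat{S_k}$ is invisible and non-zero.

It remains to prove the bound on the dimension for $k\geq 6$. A polynomial
$\phi(X_1,X_2,X_3)$ of degree $k$ defines an element $\Theta(\phi)\in\B_{k+1,k}$,
where $X_i$ stands for a leg on the $i$-th edge of the theta graph. Take
$$
\phi_i=(X_1X_2X_3)^{2i}\,(X_1^2+X_2^2+X_3^2)^{k/2-3i}\qquad(1\leq i\leq k/6),
$$
and evaluate $\Theta(\phi_i)$ in ${\rm sl}_3$ at an element $x$ of the Cartan
subalgebra. Only the twelve triples of roots $(\mu_1,\mu_2,\mu_3)$ with sum zero
contribute, and by symmetry they have the same non-zero coefficient. The value is
thus a non-zero multiple of $\phi_i(\mu_1(x),\mu_2(x),\mu_3(x))$. These polynomials
are linearly independent and vanish on the walls of the Weyl chambers. The value
of $\Theta(X_1^k)=\pm 2tS_k$ does not vanish there.

Since $X_1+X_2+X_3=0$ by (IHX), each $\Theta(\phi)$ is a combination of diagrams
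with legs on only two edges, and then one edge carries at least three legs. So
there are $\lfloor k/6\rfloor+1$ two-loop diagrams $D$ with a segment $X^3$ whose
values in ${\rm sl}_3$ are linearly independent. By (\ref{value}) with $j=d-23$,
the elements $\widehat D\in\I_{k+d,k}$ are linearly independent.
$\Box$

\medskip

In the two remaining proofs we use the polynomials
$$
U(z)=z^2-tz+s,\qquad Q(z)=z^2-\frac t3\,z+s-\frac 29\,t^2 .
$$
We have $zU(z)=C(z)+p$, and $Q$ specializes to $Q_\nu$ for every algebra of type
$\nu$. For $D(2,1,\alpha)$ we have
\begin{equation}\label{spec}
t=0,\quad Q=U,\quad \pi=-\Psl=p\neq 0,\quad \Posp=-\prod_{i<j}(a_i-a_j)^2 .
\end{equation}
We call $\alpha$ generic if $s\Posp\neq 0$; this excludes finitely many values.
We let $\rho$ be a monomial in $s$ and $p$. Its degree can be $0$ or any integer
$\geq 2$.

\medskip

{\bf Proof of Theorem~\ref{main}(b):}
Write $k=2m+2$. For $m\geq 1$ put
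$$
D_{k+d,k}=S_k\bigl(\rho\,\pi\,\Psl\Posp\,Q(z_1)U(z_2)\cdots U(z_m)\bigr),
\qquad d=k+10+\deg\rho .
$$
For $m=0$ take Vogel's element
$D_{2+d,2}=[\rho\,\pi\,\Psl\Posp\prod_i(3a_i-2t)]\,S_2$, with $d=15+\deg\rho$. In
both cases the coefficients lie in $\Lambda_+$. By Lemmas~\ref{table}
and~\ref{insert}, all algebras of $\LL$ other than $D(2,1,\alpha)$ annihilate
$D_{k+d,k}$.

Let $L=D(2,1,\alpha)$. The wheel has a segment $X^2$ that is not replaced. Insert
the coefficients from $\Lambda$ at one of its two vertices, and replace them by
their values under $\chi$. By (\ref{spec}), each of the $m$ polynomial factors then
stands for the operator $Y_3-tY_2+sY_1$. The relation $C(\Psi)\sigma=-pE$ turns
this operator into $pY_0+2pJ$, and by (\ref{ops}) we may replace it by
$-p\la x,x\ra$. Thus $D_{k+d,k}$ is transformed into
$$
c\,\la x,x\ra^m\,S_2 ,
$$
where $c$ is a scalar that is non-zero for generic $\alpha$. Since $t=0$, we have
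$W_L(S_2)=0$. So $W_L(D_{k+d,k})=0$ for all $\alpha$, and $D_{k+d,k}$ is invisible
by Proposition~\ref{reduce}(b).

Apart from (AS) and (IHX), each step of this transformation applies a relation of
$W_L$ in a hole that avoids the other vertex of $X^2$. By Proposition~\ref{d21},
the steps are valid for $W'$ too. Hence
$W'(D_{k+d,k})(x_0)=4c\,\la x_0,x_0\ra^{m+1}$, which is non-zero for generic
$\alpha$.
$\Box$

\medskip

{\bf Proof of Theorem~\ref{liealg}:}
If $d\neq 13$, choose $\rho$ of degree $d-12$. If $d=13$, put $\rho=z$ instead. Let
$$
r=\rho\,\Psl\Posp\,(z+t)\,Q(z),\qquad D=S_k(\tilde r)\in\B_{k+d,k}.
$$
By Lemmas~\ref{table} and~\ref{insert} all simple Lie algebras annihilate $D$, and
by Proposition~\ref{reduce}(a) so do all Lie algebras with Casimir.

Following \cite{Lie}, we detect $D$ with $L=D(2,1,\alpha)$ for generic $\alpha$.
Here $(z+t)Q(z)\equiv p$ modulo $C(z)$. So $W_L(D)$ is a non-zero multiple of
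$W_L(S_k)$ if $d\neq 13$, and of $W_L(S_k(z))$ if $d=13$. Let $x$ be the coroot of
$2\eta_1$. The non-zero eigenvalues of $X$ are $\pm2$ on the vectors $u_\pm\in L_1$
and $\pm1$ on the odd part, which has dimension $8$. Therefore
$W_L(S_k)(x)=2^{k+1}-8\neq 0$ for $k\geq 4$.

The products $xu_\pm$ lie in the $L_1$-module generated by $u_+^2$, on which $\Psi$
acts by $a_1$. So $Y_2u_\pm=a_1X^2u_\pm$, and
$$
W_L(S_k(z))(x)=\str(Y_2X^{k-2})=2^{k+1}a_1+b ,
$$
where $b$ does not depend on the even number $k\geq 4$. The space $\B_{5,4}$ is
one-dimensional (\cite{Kne}) and is spanned by $tS_4$, so this value is zero for
$k=4$. As $a_1\neq 0$, it is non-zero for all $k\geq 6$.
$\Box$

\end{document}
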